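\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}

\begin{document}

\title{A short proof of Sander's theorem on multiplicities of deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p>2$ and let $\bar\rho$ be a two dimensional mod $p$ representation of $G_{\Qp}$ with scalar semi-simplification. Sander proved that the non-zero crystalline framed deformation rings of $\bar\rho$ in small weights have geometrically irreducible, generically reduced special fibres of multiplicity $1$, $2$ or $4$, and fail to be Cohen-Macaulay when the multiplicity exceeds $1$. We give a short proof which needs no presentation of these rings. It rests on two matrix identities and one explicit family of lifts.
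\end{abstract}

\section{Introduction}

Fix an odd prime $p$ and a finite extension $E$ of $\Qp$, with integers $\OO$, uniformizer $\pi$ and residue field $k$. We write $\epsilon$ for the cyclotomic character, which has Hodge-Tate weight $1$. Consider a continuous representation
\[
\bar\rho\colon G_{\Qp}\to\GL_2(k),\qquad \bar\rho=\begin{pmatrix}\chi&\phi\\0&\chi\end{pmatrix},
\]
and a continuous character $\psi\colon G_{\Qp}\to\OO^\times$ such that $\psi\epsilon$ lifts $\det\bar\rho$. Kisin's ring $R^{\square,\psi}_{\bar\rho,cris}(a,b)$ is the reduced, $\OO$-torsion free quotient of the universal framed deformation ring whose points over finite extensions of $E$ are the crystalline lifts with Hodge-Tate weights $(a,a+b+1)$ and determinant $\psi\epsilon$, see \cite{Ki}. The Hilbert-Samuel multiplicities of the special fibres of these rings in small weights are the coefficients in the Breuil-M\'ezard conjecture \cite{BM}. For our $\bar\rho$ the relevant case is $b=p-2$. As in \cite[\S2]{Sa}, we assume that $\psi\epsilon$ is crystalline of weight $2a+p-1$, since the ring is zero otherwise.

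\begin{Theorem}[Sander \cite{Sa}]\label{main}
Suppose that $0\le a\le p-2$ and that $\chi$ agrees on inertia with the reduction of $\epsilon^a$. Put $R=R^{\square,\psi}_{\bar\rho,cris}(a,p-2)$. Then $\Spec(R/\pi)$ is geometrically irreducible and generically reduced, and
\[
e(R/\pi)=\begin{cases}
1&\text{if $\bar\rho\otimes\chi^{-1}$ is ramified,}\\
2&\text{if $\bar\rho\otimes\chi^{-1}$ is unramified and non-split,}\\
4&\text{if $\bar\rho\otimes\chi^{-1}$ is split.}
\end{cases}
\]
If $\bar\rho\otimes\chi^{-1}$ is unramified, then $R$ is not Cohen-Macaulay.
\end{Theorem}

Sander deduces the theorem from a presentation of $R$. The hard step is to show that the ring defined by his four equations is reduced and $\OO$-torsion free \cite[\S3]{Sa}. It takes a long computation with relations in an associated graded ring over $W(k)$, followed by a change of coefficients.

We avoid this step by working with $R$ itself, which is torsion free by definition. Two matrix identities show that $R/\pi$, modulo an element $J$ of square zero, is a quotient of a four dimensional domain $C$. One explicit family of crystalline lifts then does two things. It shows that this quotient has dimension at least $4$, so that it equals $C$. It also shows, by inspection of a single coefficient, that $J\ne0$ in $R/\pi$ in the unramified cases, which rules out the Cohen-Macaulay property. The presentation can be recovered afterwards, see Remark \ref{pres}.

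The coordinates in \S\ref{sec:univ}, the criterion in Lemma \ref{crit}, and the use of $J$ and $C$ come from \cite{Sa}; we prove everything that we need about them. Our input from $p$-adic Hodge theory is the same as there. Earlier, Snowden \cite{Sn} studied ordinary deformation rings through matrix equations and a comparison of dimensions of special fibres. His flatness criterion asks for a reduced special fibre, which is not available here. The proof that $J\neq0$ reflects the fact that an unramified representation can be ordinary in two ways, which is known as doubling, cf.\ \cite{CG}. For $p>3$, Kansal and Savoie \cite{KS} obtain partial generalizations of Theorem \ref{main} for components of the reduced Emerton-Gee stack, using Breuil-Kisin modules. Bao \cite{Ba} proves by patching that many other crystalline deformation rings are Cohen-Macaulay, and refers to \cite{Sa} for the failure in the present case.

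\section{The universal ring}\label{sec:univ}

The character $\chi$ lifts to the product of $\epsilon^a$ and an unramified character. Twisting by the inverse of this lift reduces us to the case $\chi=1$, $a=0$. Every lift of $\bar\rho$ then factors through the maximal pro-$p$ quotient $G$ of $G_{\Qp}$. As $\mu_p\not\subset\Qp$, the pro-$p$ group $G$ is free of rank $2$ \cite[Thm.\ 7.5.11]{NSW}. By class field theory $G^{ab}\cong(1+p\Zp)\times\Zp$, where the first factor is the image of inertia. Lift generators of the two factors to free generators $\gamma,\delta$ of $G$. A character of $G$ is then unramified exactly when it is trivial on $\gamma$. In particular
\[
(\psi\epsilon)(\gamma)=\epsilon^{p-1}(\gamma)=1+2v\qquad\text{with }0\ne v\in p\Zp.
\]

A lift $\rho$ of $\bar\rho$ is the same as a pair of matrices lifting $\bar\rho(\gamma)$ and $\bar\rho(\delta)$. Write $\rho(\gamma)=t+X$ and $\rho(\delta)=t'+Y$, with scalars $t,t'$ lifting $1$ and
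\[
X=\begin{pmatrix}x_{11}&x_{12}\\x_{21}&-x_{11}\end{pmatrix},\qquad
Y=\begin{pmatrix}y_{11}&y_{12}\\y_{21}&-y_{11}\end{pmatrix}.
\]
Since $\det(t+X)=t^2+\det X$ and $p$ is odd, the condition $\det\rho=\psi\epsilon$ has a unique solution $(t,t')$ for given $X,Y$. So the lifts with determinant $\psi\epsilon$ are represented by
\[
S=\OO[[x_{11},\hat x_{12},x_{21},y_{11},\hat y_{12},y_{21}]],
\]
where $x_{12}=[\phi(\gamma)]+\hat x_{12}$ and $y_{12}=[\phi(\delta)]+\hat y_{12}$, and brackets denote Teichm\"uller lifts. Note that $\bar\rho$ is unramified if and only if $\phi(\gamma)=0$, and split if and only if $\phi(\gamma)=\phi(\delta)=0$.

By a \emph{point} we mean a local $\OO$-algebra map from $S$ to the integers of a finite extension of $E$. We call it \emph{crystalline} if the corresponding lift $\rho$ is crystalline with Hodge-Tate weights $(0,p-1)$. As $R$ is reduced and $\OO$-torsion free and $R[1/p]$ is Jacobson,
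\begin{equation}\label{defR}
R=S/\{h\in S: h\text{ vanishes at every crystalline point}\}.
\end{equation}

We use the standard fact that a point is crystalline if and only if there is an exact sequence over $\overline{\mathbb Q}_p$
\begin{equation}\label{ord}
0\to\epsilon^{p-1}\chi_1\to\rho\to\chi_2\to0,\qquad \chi_1,\chi_2\text{ unramified}.
\end{equation}
Indeed, a crystalline representation with weights $(0,p-1)$ and reducible reduction is reducible \cite[3.5(i)]{KW}, and a reducible one has the form \eqref{ord} by \cite[Thm.\ 8.3.5]{BC}. Conversely, the character $\eta=\epsilon^{p-1}\chi_1\chi_2^{-1}$ has weight $p-1\ge2$. Hence $H^1(G_{\Qp},\eta)$ has dimension $1$ by Tate's duality and Euler characteristic formula, and its subspace $H^1_f$ of crystalline classes has dimension $1$ by \cite[Cor.\ 3.8.4]{BK}.

\begin{Definition}
Put
\[
Q=x_{11}^2+x_{12}x_{21},\qquad J=2x_{11}y_{11}+x_{12}y_{21}+x_{21}y_{12},
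\]
so that $X^2=Q$ and $XY+YX=J$ as scalar matrices. Let $P=S/\pi$ and $C=P/(Q,J)$.
\end{Definition}

\begin{Lemma}\label{crit}
A point is crystalline if and only if, at that point, $X$ and $Y$ have a common eigenvector on which $X$ acts by $v$.
\end{Lemma}

\begin{proof}
By the choice of $\gamma$, a sequence \eqref{ord} exists if and only if there is a line $L$, stable under $X$ and $Y$, such that $\rho(\gamma)$ acts by $1+2v$ on $L$ and by $1$ on the quotient. In that case $t=1+v$, so $X$ acts on $L$ by $v$. Conversely, suppose that $X$ acts by $v$ on a line stable under $Y$. Then $X$ acts by $-v$ on the quotient, so $t^2-v^2=\det\rho(\gamma)=1+2v$. Thus $t=1+v$, and $\rho(\gamma)$ acts as required.
\end{proof}

The next two lemmas bound $R$ from above and from below.

\begin{Lemma}\label{upper}
Over $R/\pi$ we have $Q=0$, $JX=0$ and $J^2=0$.
\end{Lemma}

\begin{proof}
At a crystalline point $X$ has the distinct eigenvalues $\pm v$. So the image of $X+v$ is the line $\ker(X-v)$, which is stable under $Y$. By \eqref{defR} the identities
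\begin{equation}\label{rel}
X^2=v^2,\qquad (X-v)Y(X+v)=0
\end{equation}
hold over $R$. Modulo $\pi$ they read $Q=0$ and $XYX=0$, whence $JX=XYX+YX^2=0$. Finally $J^2=0$, as $J$ lies in the ideal generated by the entries of $X$.
\end{proof}

\begin{Lemma}\label{lower}
Let $B=\OO[[s,\hat x_{12},y_{11},\hat y_{12}]]$. The local $\OO$-algebra map $f\colon S\to B$ given by
\[
X\mapsto\begin{pmatrix}v-sx_{12}&x_{12}\\2vs-s^2x_{12}&sx_{12}-v\end{pmatrix},\qquad
Y\mapsto\begin{pmatrix}y_{11}&y_{12}\\2sy_{11}+s^2y_{12}&-y_{11}\end{pmatrix}
\]
factors through $R$.
\end{Lemma}

\begin{proof}
The vector $\binom{1}{s}$ is an eigenvector of both matrices, with eigenvalues $v$ and $y_{11}+sy_{12}$. By Lemma \ref{crit}, any substitution of elements of $\pi\OO$ for the four variables of $B$ gives a crystalline point. A power series over $\OO$ which vanishes on $(\pi\OO)^4$ is zero, so the claim follows from \eqref{defR}.
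\end{proof}

\section{Generic reducedness}

\begin{Lemma}\label{domain}
$C$ is a domain of dimension $4$, and so is $C\otimes_kk'$ for every finite extension $k'/k$. If $\bar\rho$ is ramified, then $C$ is regular.
\end{Lemma}

\begin{proof}
We argue over $k$; the proof over $k'$ is the same. If $\bar\rho$ is ramified, then $x_{12}$ is a unit. The equations $Q=J=0$ eliminate $x_{21}$ and $y_{21}$, leaving $C=k[[x_{11},\hat x_{12},y_{11},\hat y_{12}]]$.

If $\bar\rho$ is unramified, then $P=T[[x_{11},x_{12},x_{21}]]$ with $T=k[[y_{11},\hat y_{12},y_{21}]]$. The usual parametrization $(x_{11},x_{12},x_{21})=(uw,u^2,-w^2)$ of the quadric cone identifies $P/(Q)$ with the ring of series in $T[[u,w]]$ all of whose terms have even total degree in $u,w$. It turns $J$ into the binary quadratic form
\[
J=y_{21}u^2+2y_{11}uw-y_{12}w^2.
\]
So $J$ is a non-zero non-unit in the five dimensional local domain $P/(Q)$, and $\dim C=4$. If a product $FJ$ is even then so is $F$, hence $C$ embeds in $T[[u,w]]/(J)$. As $T[[u,w]]$ is factorial, it remains to see that $J$ is irreducible in it.

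Let $J=FF'$. Then $J$ is also the product of the forms of lowest degree in $u,w$ of $F$ and $F'$. These cannot both be linear, because the discriminant $4(y_{11}^2+y_{12}y_{21})$ is not a square in $T$: modulo $y_{11}$ it is divisible by $y_{21}$ exactly once. So one of them lies in $T$. It divides both $y_{21}$ and $2y_{11}$, and is therefore a unit. Thus $F$ or $F'$ is a unit.
\end{proof}

\begin{Proposition}\label{red}
We have $R/(\pi,J)=C$, and $\Spec(R/\pi)$ is geometrically irreducible and generically reduced.
\end{Proposition}

\begin{proof}
Let $D$ be the image of $R$ in $B/\pi$ under $f$. It is a domain, so $J$ maps to zero in it by Lemma \ref{upper}. We get surjections
\[
C\twoheadrightarrow R/(\pi,J)\twoheadrightarrow D\twoheadrightarrow B/(\pi,s)=k[[\hat x_{12},y_{11},\hat y_{12}]].
\]
The last one kills the image $-sx_{12}\ne0$ of $x_{11}$, so $\dim D\ge4$. By Lemma \ref{domain} the first two maps are isomorphisms.

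Thus $\pp=(J)$ is a prime of $R/\pi$ with $\pp^2=0$, so it is the only minimal prime. By Lemma \ref{domain} the same holds after any finite extension of $k$, which gives geometric irreducibility. The element $x_{12}$ is non-zero in $D$, so it lies outside $\pp$, and it kills $\pp$ by Lemma \ref{upper}. Hence $(R/\pi)_\pp$ is a field.
\end{proof}

\section{The multiplicity}

\begin{Theorem}\label{mult}
The multiplicity $e(R/\pi)$ is $1$ if $\bar\rho$ is ramified, $2$ if $\bar\rho$ is unramified and non-split, and $4$ if $\bar\rho$ is split.
\end{Theorem}

\begin{proof}
By the associativity formula \cite[Thm.\ 14.7]{Ma} and Proposition \ref{red},
\[
e(R/\pi)=\operatorname{length}\big((R/\pi)_\pp\big)\cdot e(C)=e(C).
\]
If $\bar\rho$ is ramified this is $1$, because $C$ is regular.

For the other cases, recall the following. Let $A$ be a noetherian local ring such that $\gr A$ is a domain, and let $h\ne0$ have initial form $h^*$ of degree $d\geq1$. Initial forms are multiplicative, so $\gr(A/h)=(\gr A)/h^*$. The Hilbert series thus gets multiplied by $1-z^d$, and $e(A/h)=d\cdot e(A)$.

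If $\bar\rho$ is unramified, then $Q$ is an irreducible quadratic form in the variables of $P$. So $\gr(P/Q)=(\gr P)/Q$ is a domain and $e(P/Q)=2$. The initial form of $J$ in $P$ is $\phi(\delta)x_{21}$ in the non-split case, and the quadratic form $J$ itself in the split case. Neither is divisible by $Q$. So $J$ has order $1$, respectively $2$, in $P/Q$, and $e(C)$ is $2$, respectively $4$.
\end{proof}

\begin{Proposition}\label{nonCM}
For unramified $\bar\rho$ we have $J\notin\pi R$, and $R$ is not Cohen-Macaulay.
\end{Proposition}

\begin{proof}
Since $x_{12}=\hat x_{12}$, we may set $x_{12}=y_{11}=0$ in Lemma \ref{lower}. This gives $g\colon R\to\OO[[\hat y_{12}]][[s]]$ with
\[
g(X)=v\begin{pmatrix}1&0\\2s&-1\end{pmatrix},\qquad
g(Y)=y_{12}\begin{pmatrix}0&1\\s^2&0\end{pmatrix},\qquad
g(J)=2vy_{12}s.
\]
Modulo $v$, both matrices involve only even powers of $s$. So the coefficient of $s$ is divisible by $v$ in every element of $g(R)$, and by $\pi v$ in every element of $g(\pi R)$. But $\pi v$ does not divide $2vy_{12}$ in $\OO[[\hat y_{12}]]$. Hence $J\notin\pi R$.

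As $J^2=0$ in $R/\pi$, this ring is not reduced, although it is generically reduced. It therefore has an embedded prime and is not Cohen-Macaulay. Since $\pi$ is a non-zero-divisor in $R$, neither is $R$.
\end{proof}

Proposition \ref{red}, Theorem \ref{mult} and Proposition \ref{nonCM} together prove Theorem \ref{main}.

\begin{Remark}\label{pres}
The same parity argument recovers, in matrix form, the presentation found in \cite{Sa}: the ring $R$ is the quotient of $S$ by the relations \eqref{rel}. By torsion-freeness of $R$ and Nakayama's lemma, it suffices to show that $P/(Q,JX)\to R/\pi$ is injective. By Proposition \ref{red} the kernel lies in $(J)$. This ideal is zero if $\bar\rho$ is ramified. Otherwise it consists of the elements $hJ$ with $h=h(y_{11},\hat y_{12},y_{21})\in T$.

In the latter case substitute $(s,x_{12},y_{11})\mapsto(r+s,0,-ry_{12})$ in Lemma \ref{lower}. The resulting map $R\to\OO[[r,s,\hat y_{12}]]$ sends $X$ to a multiple of $v$, $y_{21}$ to $(s^2-r^2)y_{12}$, and $J$ to $2vy_{12}s$. Again, in the image of $\pi R$ the coefficients of odd powers of $s$ are divisible by $\pi v$. So if $hJ=0$ in $R/\pi$, then
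\[
h\big(-ry_{12},\hat y_{12},(s^2-r^2)y_{12}\big)=0\quad\text{in }k[[r,s^2,\hat y_{12}]].
\]
Expanding in the independent variables $r$ and $s^2-r^2$ gives $h=0$.
\end{Remark}

\begin{thebibliography}{NSW}

\bibitem[Ba]{Ba} C.~Bao, \emph{Applications of patching the coherent cohomology of modular curves}, arXiv:2604.12830.

\bibitem[BK]{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Progr. Math. 86, Birkh\"auser, 1990, 333--400.

\bibitem[BM]{BM} C.~Breuil and A.~M\'ezard, \emph{Multiplicit\'es modulaires et repr\'esentations de $\GL_2(\Zp)$ et de $\mathrm{Gal}(\overline{\mathbb Q}_p/\Qp)$ en $\ell=p$}, Duke Math. J. 115 (2002), 205--310.

\bibitem[BC]{BC} O.~Brinon and B.~Conrad, \emph{CMI Summer School notes on $p$-adic Hodge theory}, 2009.

\bibitem[CG]{CG} F.~Calegari and D.~Geraghty, \emph{Modularity lifting beyond the Taylor-Wiles method}, Invent. Math. 211 (2018), 297--433.

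\bibitem[KS]{KS} K.~Kansal and B.~Savoie, \emph{Non-generic components of the Emerton-Gee stack for $\GL_2$}, arXiv:2407.07883.

\bibitem[KW]{KW} C.~Khare and J.-P.~Wintenberger, \emph{Serre's modularity conjecture (II)}, Invent. Math. 178 (2009), 505--586.

\bibitem[Ki]{Ki} M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. 21 (2008), 513--546.

\bibitem[Ma]{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1989.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Sa]{Sa} F.~Sander, \emph{Hilbert-Samuel multiplicities of certain deformation rings}, Math. Res. Lett. 21 (2014); arXiv:1212.4978.

\bibitem[Sn]{Sn} A.~Snowden, \emph{Singularities of ordinary deformation rings}, arXiv:1111.3654.

\end{thebibliography}

\end{document}
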